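\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}^T(\mathcal{X})}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal metrics for flows]{Optimal metrics for flows: the double variational principle for mean dimension of $\R^k$-actions}
\author{Claude}
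\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the double variational principle for mean dimension in continuous time.
Every $\R^k$-action which is minimal or has the marker property carries a metric for which mean dimension with potential equals the supremum, over invariant measures, of rate distortion dimension plus the integral of the potential.
One metric serves all potentials.
It can also be chosen so that its $\eps$-entropy exceeds $\mdim\cdot|\log\eps|$ by at most a prescribed function tending to infinity, however slowly.
The last two statements also strengthen the known results for $\Z$-actions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Mean dimension, introduced by Gromov \cite{Gromov}, is a topological invariant, but it is usually computed with the help of a metric.
Every metric gives an upper bound for it, the metric mean dimension of Lindenstrauss--Weiss \cite{LW}.
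A basic question is whether some metric makes this bound exact, as happens for covering dimension by the theorem of Pontrjagin--Schnirelmann \cite{PS}.

For discrete time much is known.
Lindenstrauss \cite{Lin} realized the mean dimension of an aperiodic minimal $\Z$-action as a lower metric mean dimension.
Lindenstrauss--Tsukamoto expressed metric mean dimension through rate distortion functions \cite{LT18}. They then proved the \textit{double variational principle} \cite{LT19}: for a $\Z$-action with the marker property, mean dimension is the minimum over metrics of the supremum over invariant measures of rate distortion dimension.
Tsukamoto \cite{Tsu20} added a potential function, using a metric which depends on the potential.
For $\Z^k$-actions see \cite{GLT, HY}.
Recently Gutman--Pessil--Wang \cite{GPW} proved a static principle for Meyerovitch's dynamical dimension, and used it to weaken the marker assumption in \cite{LT19}.

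The systems coming from geometric analysis, such as spaces of holomorphic curves or of instantons, have \textit{continuous} time.
For this reason Tsukamoto \cite{Tsu23} began to develop the variational principle for $\R^k$-actions, and proved one of its two halves (Theorem \ref{thm: known} below).
The other half, the existence of an optimal metric, was left open, even for free minimal actions.
We prove it here.

We begin with the definitions, following \cite{Tsu23}.
A \textbf{flow} $(\X,T)$ is a continuous action of $\R^k$ on a compact metrizable space.
We write $\M$ for the set of invariant probability measures.
A \textbf{potential} is a continuous function $\varphi:\X\to\R$.
Metrics are always compatible with the topology.
For a continuous pseudometric $d$ and a closed cube $Q\subset\R^k$ we set
\[ d_Q(x,y)=\max_{t\in Q}d(T^tx,T^ty),\qquad \varphi_Q(x)=\int_Q\varphi(T^tx)\,dt. \]
For $Q=Q_L:=[0,L]^k$ we write $d_L$ and $\varphi_L$.

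For a point $a$ of a finite simplicial complex $P$, let $\dim_aP$ be the largest dimension of a simplex containing $a$. Set
\[ \Widim_\eps(d,\varphi)=\inf_{f:\X\to P}\ \max_{x\in\X}\left(\dim_{f(x)}P+\varphi(x)\right), \]
where $f$ runs over continuous maps to finite simplicial complexes whose fibers have $d$-diameter less than $\eps$.
Fix an auxiliary metric $\rho$. The \textbf{mean dimension with potential} is
\[ \mdim(\varphi)=\sup_{\eps>0}\lim_{L\to\infty}\frac{\Widim_\eps(\rho_L,\varphi_L)}{L^k}. \]
It does not depend on $\rho$, and $\mdim(0)$ is the usual mean dimension.

For $0<\eps<1$ we set
\[ \#(d,\varphi,\eps)=\inf\sum_i(1/\eps)^{\sup_{U_i}\varphi},\qquad
   S(d,\varphi,\eps)=\limsup_{L\to\infty}\frac{\log\#(d_L,\varphi_L,\eps)}{L^k}, \]
where the infimum is over finite open covers $\{U_i\}$ of $\X$ by sets of $d$-diameter less than $\eps$.
The \textbf{metric mean dimensions} $\overline{\mdim}_{\mathrm M}(d,\varphi)$ and $\underline{\mdim}_{\mathrm M}(d,\varphi)$ are the upper and lower limits of $S(d,\varphi,\eps)/|\log\eps|$ as $\eps\to0$.

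Finally, let $d$ be a metric and $\mu\in\M$. The \textbf{rate distortion function} is
\[ R(d,\mu,\eps)=\lim_{L\to\infty}\frac{\inf I(X;Y)}{L^k}. \]
Here $I$ is mutual information, $X$ has law $\mu$, and $Y$ is a random element of $L^1(Q_L,\X)$ with
\begin{equation}\label{eq: distortion}
 \mathbb{E}\left(\frac1{L^k}\int_{Q_L}d(T^tX,Y_t)\,dt\right)<\eps .
\end{equation}
The \textbf{rate distortion dimensions} $\overline{\rdim}(d,\mu)$ and $\underline{\rdim}(d,\mu)$ are the upper and lower limits of $R(d,\mu,\eps)/|\log\eps|$.
The limits in $L$ above exist by \cite{Tsu23}, whose main theorem is the following.

\begin{theorem}[Tsukamoto \cite{Tsu23}]\label{thm: known}
For every flow, every metric $d$ and every potential $\varphi$,
\[ \mdim(\varphi)\le\sup_{\mu\in\M}\left(\underline{\rdim}(d,\mu)+\int\varphi\,d\mu\right). \]
\end{theorem}

To get equality one might take a metric which is optimal for the subgroup $\Z^k$.
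But estimates at integer times give no control of the times in between, even for observables which are Lipschitz along orbits.

\begin{example}\label{ex: Lipschitz}
Let $\R$ act by translation on the space of $1$-Lipschitz functions $x:\R\to[0,1]$, and consider the pseudometric $d(x,y)=|x(0)-y(0)|$.
At integer times its $\eps$-entropy is at most $|\log\eps|+O(1)$ per step.
On the other hand, on each interval $[2j\eps,2(j+1)\eps]$ we are free to put a tent of height $\eps$ or not. Hence $S(d,0,\eps)\ge(\log2)/(2\eps)$.
\end{example}

So the metric has to be constructed for the flow itself.
We use the following form of the marker property. Let $B\subset\R^k$ be the closed unit ball.

\begin{condition}[Marker property]\label{cond: marker}
For every $M>0$ there is a closed set $\Sigma\subset\X$ such that
\begin{itemize}
 \item $\Sigma\cap T^t\Sigma=\emptyset$ for $0<|t|\le M$;
 \item every orbit meets the interior of $T^B\Sigma=\bigcup_{t\in B}T^t\Sigma$.
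\end{itemize}
\end{condition}

Every extension of a free minimal flow satisfies this condition (Lemma \ref{lem: sections}).
We can now state the double variational principle for flows.

\begin{theorem}\label{thm: main}
Let $(\X,T)$ be a flow which is minimal or satisfies Condition \ref{cond: marker}.
There exists a metric $d$ on $\X$ such that, for every potential $\varphi$,
\begin{align*}
 \mdim(\varphi)&=\underline{\mdim}_{\mathrm M}(d,\varphi)=\sup_{\mu\in\M}\left(\underline{\rdim}(d,\mu)+\int\varphi\,d\mu\right)\\
 &=\overline{\mdim}_{\mathrm M}(d,\varphi)=\sup_{\mu\in\M}\left(\overline{\rdim}(d,\mu)+\int\varphi\,d\mu\right).
\end{align*}
In particular $\mdim(\varphi)$ is the minimum over all metrics of either supremum.
\end{theorem}

The fact that $d$ is chosen before $\varphi$ has a consequence for individual measures.
For a metric $d$, consider the upper envelope of rate distortion dimension,
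\[ r_d(\mu)=\inf\left\{\int\psi\,d\mu\ \middle|\ \psi\in C(\X),\ \underline{\rdim}(d,\nu)\le\int\psi\,d\nu\text{ for all }\nu\in\M\right\}. \]

\begin{corollary}\label{cor: envelope}
Under the assumption of Theorem \ref{thm: main}, the family of functions $\{r_d\}_d$ on $\M$ has a pointwise smallest member. It is given by
\[ \mu\mapsto\inf\left\{\int\psi\,d\mu\ \middle|\ \psi\in C(\X),\ \mdim(-\psi)\le0\right\}. \]
\end{corollary}

\begin{proof}
By Theorem \ref{thm: known}, every $\psi$ allowed in the definition of $r_d$ satisfies $\mdim(-\psi)\le0$.
The converse holds for the metric of Theorem \ref{thm: main}.
\end{proof}

The equality of metric mean dimension and mean dimension allows an error $o(|\log\eps|)$ in $S(d,\varphi,\eps)$.
Our second theorem, from which Theorem \ref{thm: main} is deduced, gives a much smaller error in the upper bound.

\begin{theorem}\label{thm: quantitative}
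Let $(\X,T)$ be a flow which is minimal or satisfies Condition \ref{cond: marker}.
Let $\varphi_1,\varphi_2,\dots$ be potentials, and let $\omega:(0,1)\to(0,\infty)$ be any function with $\omega(\eps)\to\infty$ as $\eps\to0$.
There exists a metric $d$ on $\X$ such that, for each $j$ and all sufficiently small $\eps$ (depending on $j$),
\begin{equation}\label{eq: quantitative}
 S(d,\varphi_j,\eps)\le\mdim(\varphi_j)\,|\log\eps|+\omega(\eps).
\end{equation}
\end{theorem}

The function $\omega$ cannot be replaced by a constant:

\begin{proposition}\label{prop: sharp}
There is a flow satisfying Condition \ref{cond: marker} such that $\mdim(0)=0$ and $\lim_{\eps\to0}S(d,0,\eps)=\infty$ for every metric $d$.
\end{proposition}

\begin{remark}
We make no claim about non-minimal flows without the marker property.
Already for $\Z$-actions without markers, mean dimension can be smaller than the least metric mean dimension; see \cite{Towers}.
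\end{remark}

\subsection{$\Z^k$-variants}

For a $\Z^k$-action, take $Q_L=\{0,\dots,L-1\}^k$ and replace integrals over $Q_L$ by sums.
The marker property now means that for every $M$ there is an open set $U$ which meets every orbit and satisfies $U\cap T^tU=\emptyset$ for $0<|t|\le M$.

\begin{theorem}\label{thm: discrete}
The conclusion of Theorem \ref{thm: quantitative} holds for every $\Z^k$-action with the marker property.
Consequently there is a metric $d$ with $\overline{\mdim}_{\mathrm M}(d,\varphi)\le\mdim(\varphi)$ for all potentials $\varphi$.
\end{theorem}

This improves the error $o(|\log\eps|)$ of \cite{LT19, Tsu20, HY}, and shows that the minimizing metric in the main theorem of \cite{Tsu20} can be taken independent of the potential.

\subsection{Comments on the proofs and the organization of the paper}

As in \cite{PS, LT19}, the metric is pulled back by a uniform limit of maps into a Banach space.
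The difficulty is to control the scales between two consecutive steps of the approximation.
We keep all the approximating maps finite dimensional and band-limited along orbits, which excludes the behavior of Example \ref{ex: Lipschitz}.
(Band-limited functions were used for embedding problems in \cite{GT, GJ}.)
On a large cube such a map is described by finitely many samples, and we round most of them to a grid.
We then glue the cubes by taking a \textit{maximum} instead of a convex combination.
This operation is $1$-Lipschitz however many cubes overlap.
The cost of one step turns out to be a constant depending only on the number of coordinates and the bandwidth, and not on the accuracy of the approximation.
This is the source of the error term in Theorem \ref{thm: quantitative}.

Section \ref{sec: prelim} contains preliminaries and the rounding lemmas.
In Section \ref{sec: cubes} we cover orbits by cubes.
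Section \ref{sec: approx} contains the main approximation step.
We prove Theorems \ref{thm: main}, \ref{thm: quantitative} and \ref{thm: discrete} in Section \ref{sec: proofs}, and Proposition \ref{prop: sharp} in Section \ref{sec: sharp}.
The Appendix treats minimal flows.

\section{Covering numbers, sampling and rounding}\label{sec: prelim}

We write $|\cdot|$ for the Euclidean norm on the time space $\R^k$, and $\|\cdot\|$ for the supremum norm of vectors and of functions.
For a continuous map $F$ from $\X$ to $\R^n$ or $\ell^\infty$ we set $d^F(x,y)=\|F(x)-F(y)\|$ and $S(F,\varphi,\eps)=S(d^F,\varphi,\eps)$.

\subsection{Covering numbers}

The value of $\#(d,\varphi,\eps)$ does not change if we allow finite covers by arbitrary nonempty sets, because we can replace each set by a small open neighborhood.
Also $\mdim(\varphi)\le\mdim(\psi)+\|\varphi-\psi\|$. So $\mdim(\varphi)$ is either finite for all $\varphi$ or infinite for all $\varphi$.

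\begin{lemma}\label{lem: basic}
Let $d,d'$ be continuous pseudometrics and $0<\eps<1$.
\begin{enumerate}
 \item $S(d,\varphi,\eps)$ is finite, and $|S(d,\varphi,\eps)-S(d,\psi,\eps)|\le\|\varphi-\psi\|\,|\log\eps|$.
 \item $S(\max(d,d'),\varphi,\eps)\le S(d,\varphi,\eps)+S(d',0,\eps)$.
 \item If $1\le c<1/\eps$ and $d'\le d+(c-1)\eps$, then $S(d',\varphi,c\eps)\le S(d,\varphi,\eps)+\|\varphi\|\log c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Covering $Q_L$ by unit cubes gives $\#(d_L,0,\eps)\le\#(d_1,0,\eps)^{\lceil L\rceil^k}$.
Together with $\|\varphi_L-\psi_L\|\le L^k\|\varphi-\psi\|$ this proves (1).
For (2), take the common refinement of two covers.
For (3), a set of $d_L$-diameter less than $\eps$ has $d'_L$-diameter less than $c\eps$, and its weight changes by a factor of at most $c^{\|\varphi\|L^k}$.
\end{proof}

The next lemma is the continuous time form of \cite[Lemma 3.1]{LT18}, with a potential as in \cite{Tsu20}.

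\begin{lemma}\label{lem: rate}
For every metric $d$, every $\mu\in\M$ and $0<\eps<1$,
\[ R(d,\mu,\eps)+|\log\eps|\int\varphi\,d\mu\le S(d,\varphi,\eps). \]
\end{lemma}

\begin{proof}
Let $\{U_i\}$ be a finite open cover by sets of $d_L$-diameter less than $\eps$, and choose $x_i\in U_i$.
Let $X$ have law $\mu$, let $\iota$ be the first index with $X\in U_\iota$, and set $p_i=\mathbb{P}(\iota=i)$.
Then $Y_t=T^tx_\iota$ satisfies \eqref{eq: distortion}, and $I(X;Y)\le-\sum p_i\log p_i$.
Put $a_i=|\log\eps|\sup_{U_i}\varphi_L$. By the invariance of $\mu$ and Jensen's inequality,
\[ I(X;Y)+L^k|\log\eps|\int\varphi\,d\mu\le\sum_ip_i(a_i-\log p_i)\le\log\sum_ie^{a_i}. \]
Take the infimum over covers, divide by $L^k$ and let $L\to\infty$.
\end{proof}

\subsection{Band-limited maps}

Let $b$ be a positive integer.
A continuous map $F:\X\to\R^n$ is \textbf{$b$-band-limited} if for every $x$ the distributional Fourier transform of $t\mapsto F(T^tx)$ is supported in $[-b,b]^k$. We use the kernel $e^{-2\pi i t\cdot\xi}$.

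Fix a real Schwartz function $\kappa$ on $\R^k$ such that $\hat\kappa=1$ near $[-1,1]^k$ and $\hat\kappa$ is supported in $(-2,2)^k$.
Set $\kappa_b(t)=b^k\kappa(bt)$ and
\[ (\kappa_b*F)(x)=\int_{\R^k}\kappa_b(s)F(T^{-s}x)\,ds. \]
For every continuous $F$, the map $\kappa_b*F$ is $2b$-band-limited and tends uniformly to $F$ as $b\to\infty$.
If $F$ is $b$-band-limited then $\kappa_b*F=F$. In this case the classical sampling formula for bounded band-limited functions reads
\begin{equation}\label{eq: sampling}
 F(T^tx)=4^{-k}\sum_{p\in\Gamma_b}\kappa(b(t-p))\,F(T^px),\qquad \Gamma_b=\tfrac1{4b}\Z^k .
\end{equation}
We fix a constant $K\ge1$, depending only on $k$, such that
\begin{equation}\label{eq: K}
 \int|\kappa_b|\le K,\qquad 4^{-k}\sum_{p\in\Gamma_b}|\kappa(b(t-p))|\le K\quad\text{for all $b$ and $t$}.
\end{equation}

\subsection{Rounding}

Let $I$ be a finite set and divide $\R^I$ into unit cubes with vertices in $\Z^I$.
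For $v\in\R^I$ let $\sigma(v)$ be the smallest closed face of this decomposition containing $v$.
Its dimension is the number of non-integer coordinates of $v$.
If $v'\in\sigma(v)$, then $\sigma(v')\subset\sigma(v)$ and $\|v-v'\|\le1$.

\begin{lemma}\label{lem: rounding}
Let $g:\X\to\R^I$ and $f:\X\to P$ be continuous, where $P$ is a finite simplicial complex.
Suppose that $f(x)=f(y)$ implies $\|g(x)-g(y)\|<1/2$.
Then there is a continuous map $h:\X\to\R^I$ such that for all $x$
\[ h(x)\in\sigma(g(x)),\qquad \dim\sigma(h(x))\le\dim_{f(x)}P. \]
\end{lemma}

\begin{proof}
By compactness we can subdivide $P$ so that $\|g(x)-g(y)\|<1/2$ whenever $f(x)$ and $f(y)$ lie in the open star of one vertex.
This does not change $\dim_aP$.
Enumerate the vertices whose open stars meet $f(\X)$, and let $\pi_1(x),\dots,\pi_r(x)$ be the corresponding barycentric coordinates of $f(x)$.
Choose $x_j$ with $\pi_j(x_j)>0$, and $z_j\in\Z^I$ with $\|z_j-g(x_j)\|\le1/2$.
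If $\pi_j(x)>0$ then $\|z_j-g(x)\|<1$, so $z_j$ is a vertex of $\sigma(g(x))$.

Identify $I$ with $\{1,\dots,m\}$.
Divide $[0,m]$ into consecutive intervals $J_1(x),\dots,J_r(x)$ of lengths $m\pi_1(x),\dots,m\pi_r(x)$, and set
\[ h(x)_i=\sum_{j=1}^r\mathrm{length}\left(J_j(x)\cap[i-1,i]\right)\cdot(z_j)_i . \]
This is continuous in $x$.
Each $h(x)_i$ is a convex combination of $i$-th coordinates of vertices of $\sigma(g(x))$. Since $\sigma(g(x))$ is a product of intervals and points, it contains $h(x)$.
The number $h(x)_i$ is an integer unless $(i-1,i)$ contains an endpoint of some $J_j(x)$.
At most $\dim_{f(x)}P+1$ of these intervals have positive length, so at most $\dim_{f(x)}P$ distinct endpoints lie in $(0,m)$.
\end{proof}

Given a continuous map $F:\X\to\R^n$, positive integers $b,N$ and $\gamma>0$, we define the rescaled vector of samples
\begin{equation}\label{eq: samples}
 g_N(x)=\left(\gamma^{-1}F(T^px)\right)_{p\in\Gamma_b\cap[0,N)^k}\in\R^{I_N},\qquad |I_N|=n(4b)^kN^k.
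\end{equation}
Rounding only passes to smaller faces, so we can repeat it for several potentials.

\begin{lemma}\label{lem: simultaneous}
Suppose $\mdim(0)<\infty$. Let $\Phi$ be a finite set of potentials and $\eta>0$.
For arbitrarily large integers $N$ there is a continuous map $h:\X\to\R^{I_N}$ such that for all $x\in\X$ and $\varphi\in\Phi$
\begin{equation}\label{eq: h}
 h(x)\in\sigma(g_N(x)),\qquad \dim\sigma(h(x))+\varphi_N(x)\le(\mdim(\varphi)+\eta)N^k.
\end{equation}
\end{lemma}

\begin{proof}
We add the potentials one at a time, starting from $h=g_N$ for $\Phi=\emptyset$.
Suppose $(N,h)$ works for $\Phi$, and let $\psi$ be another potential.
For a multiple $N'$ of $N$ we have $g_{N'}(x)=(g_N(T^ux))_u$, where $u$ runs over $N\Z^k\cap[0,N')^k$.
Set $\tilde h(x)=(h(T^ux))_u$.
Summing \eqref{eq: h} over $u$ shows that $(N',\tilde h)$ works for $\Phi$.

Choose $\eps>0$ such that $\rho(x,y)<\eps$ implies $\|h(x)-h(y)\|<1/2$. This choice is independent of $N'$.
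For all large $N'$ there is a map $f:\X\to P$ whose fibers have $\rho_{N'}$-diameter less than $\eps$ and which satisfies
\[ \dim_{f(x)}P+\psi_{N'}(x)\le(\mdim(\psi)+\eta)(N')^k. \]
Apply Lemma \ref{lem: rounding} to $\tilde h$ and $f$.
The resulting map $h'$ satisfies the required inequality for $\psi$.
Since $\sigma(h'(x))\subset\sigma(\tilde h(x))$, it still works for $\Phi$.
\end{proof}

\section{Covering orbits by cubes}\label{sec: cubes}

We want to cover each orbit by translates of $Q_N$ with little overlap, depending continuously on the orbit.
For the continuity, cubes must be allowed to fade in and out.
In the next lemma $\lambda(T^ax)$ is the weight of the cube $a+Q_N$ on the orbit of $x$.

\begin{lemma}\label{lem: cubes}
Assume Condition \ref{cond: marker}.
Let $\eta>0$, and let $\ell\ge1$ and $N>2\ell$ be integers with $(N/(N-2\ell))^k<1+\eta$.
There is a function $\lambda:\X\to[0,1]$ with the following properties.
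\begin{enumerate}
 \item For every $x$, the cubes $a+[\ell,N-\ell]^k$ with $\lambda(T^ax)=1$ cover $\R^k$.
 \item For all sufficiently large $L$ and all $x$, there are at most $(1+\eta)(L/N)^k$ points $a$ with $\lambda(T^ax)>0$ and $a+Q_N\subset Q_L$.
 \item If $g:\R^k\times\X\to[0,\infty)$ is continuous and compactly supported, then $x\mapsto\max_{a\in\R^k}\lambda(T^ax)g(a,x)$ is continuous.
\end{enumerate}
\end{lemma}

We use weighted Voronoi cells as in \cite{GLT}, slightly thickened.
The overlap is estimated by pushing the cells apart, an instance of Minty's observation \cite{Minty} that the identity plus a monotone map is expanding.

\begin{proof}
Set $r=N\sqrt k$. Choose $M\ge2$ so large that $\theta=(2r+1)/M$ satisfies
\begin{equation}\label{eq: theta}
 \left(\frac{(1+\theta)N}{N-2\ell}\right)^k<1+\eta .
\end{equation}
Let $\Sigma$ be given by Condition \ref{cond: marker}, and let $O$ be the interior of $T^B\Sigma$.
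Finitely many translates of some compact set $O'\subset O$ cover $\X$.
Take a continuous $\chi:\X\to[0,1]$ equal to $1$ on $O'$ and to $0$ outside $O$. Set
\[ w(y)=\max_{t\in B}\chi(T^ty)\quad(y\in\Sigma),\qquad C_x=\{c\in\R^k\mid T^cx\in\Sigma,\ w(T^cx)>0\}. \]
Distinct points of $C_x$ are more than $M$ apart.
There is $r_0$, independent of $x$, such that $C_x$ contains a point $c$ with $|c|\le r_0$ and $w(T^cx)=1$.

\begin{claim}\label{claim: continuity}
Let $u\ge0$ be a continuous compactly supported function on $\{(c,x)\mid T^cx\in\Sigma\}$ which vanishes when $w(T^cx)=0$.
Then $x\mapsto\max_cu(c,x)$ is continuous.
\end{claim}

\begin{proof}
It is upper semicontinuous because $\Sigma$ is closed and $u$ has compact support.
For lower semicontinuity, let $x_n\to x$ and $c\in C_x$.
There is $t\in B$ with $T^{c+t}x\in O$.
For large $n$ we have $T^{c+t}x_n\in O\subset T^B\Sigma$, so there is $c_n$ with $|c_n-c|\le2$ and $T^{c_n}x_n\in\Sigma$.
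A limit point $c'$ of $(c_n)$ satisfies $T^{c'}x\in\Sigma$ and $|c'-c|\le M$, hence $c'=c$.
Thus $u(c_n,x_n)\to u(c,x)$.
\end{proof}

We use the conventions $1/0=\infty$ and $s_+=\max(s,0)$. Define
\[ q(x)=\min_{c\in C_x}\left(|c|^2+\frac1{w(T^cx)}\right)\le r_0^2+1,\qquad r_1=\sqrt{r_0^2+2}. \]
Claim \ref{claim: continuity}, applied to $(r_1^2-|c|^2-1/w(T^cx))_+$, shows that $q$ is continuous. Note that
\begin{equation}\label{eq: q}
 q(T^tx)=\min_{c\in C_x}\left(|t-c|^2+\frac1{w(T^cx)}\right).
\end{equation}
For $j\in(N-2\ell)\Z^k$ and $y\in\Sigma$ we set
\[ \lambda_j(y)=\max_{t\in j+Q_N}\left(1+q(T^ty)-|t|^2-\frac1{w(y)}\right)_+ . \]
These functions are continuous and vanish where $w=0$. They take values in $[0,1]$ by \eqref{eq: q}.
Only finitely many of them are not identically zero, since the bracket vanishes for $|t|\ge r_1$.
Let $\lambda(x)$ be the maximum of $\lambda_j(T^{-j}x)$ over those $j$ with $T^{-j}x\in\Sigma$, and $\lambda(x)=0$ if there is no such $j$.

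We have
\[ \max_a\lambda(T^ax)g(a,x)=\max_j\max_{c:\,T^cx\in\Sigma}\lambda_j(T^cx)\,g(c+j,x), \]
so (3) follows from Claim \ref{claim: continuity}.
Given $t\in\R^k$, take $c$ attaining the minimum in \eqref{eq: q}, and then $j$ with $t\in c+j+[\ell,N-\ell]^k$.
We get $\lambda_j(T^cx)=1$, which proves (1).

We prove (2). Fix $x$, and for $c\in C_x$ consider the open set
\[ W_c=\left\{t\in\R^k\ \middle|\ |t-c|^2+\frac1{w(T^cx)}<q(T^tx)+1\right\}\subset c+r_1B. \]

\begin{claim}\label{claim: disjoint}
The sets $W_c+\theta c+rB$ $(c\in C_x)$ are pairwise disjoint.
\end{claim}

\begin{proof}
Let $c\ne c'$, $t\in W_c$ and $t'\in W_{c'}$. By \eqref{eq: q},
\[ |t-c|^2+\frac1{w(T^cx)}<|t-c'|^2+\frac1{w(T^{c'}x)}+1. \]
Adding the corresponding inequality for $t'$ gives $(t-t')\cdot(c-c')>-1$.
Projecting on the direction of $c-c'$, we obtain
\[ |(t+\theta c)-(t'+\theta c')|\ge\theta|c-c'|-\frac1{|c-c'|}>\theta M-1=2r. \qedhere \]
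\end{proof}

Every $a$ counted in (2) has the form $c+j$ with $c\in C_x$ and $\lambda_j(T^cx)>0$.
The last inequality means that $c+j+Q_N$ meets $W_c$.
Hence $c$ is within distance $r_1$ of $Q_L$, and $c+j+Q_N\subset W_c+rB$.
For fixed $c$ the cubes $c+j+[\ell,N-\ell]^k$ have disjoint interiors. So the number of such $a$ is at most
\[ (N-2\ell)^{-k}\sum_{c\in C_x\cap(Q_L+r_1B)}\mathrm{vol}(W_c+rB). \]
For these $c$, the set $W_c+\theta c+rB$ lies within distance $(2+\theta)r_1+r$ of $Q_{(1+\theta)L}$.
By Claim \ref{claim: disjoint} the sum of the volumes is at most $((1+\theta)L+O(1))^k$, uniformly in $x$.
Now (2) follows from \eqref{eq: theta}.
\end{proof}

\section{Approximation of band-limited maps}\label{sec: approx}

Throughout this section we assume Condition \ref{cond: marker} and $\mdim(0)<\infty$. Set
\[ C(n,b)=1+2n(4b)^k\log(115K^2). \]

\begin{proposition}\label{prop: approx}
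Let $F:\X\to\R^n$ be $b$-band-limited. Let $0<\delta<1$ and $\zeta>0$, and let $\Phi$ be a nonempty finite set of potentials.
There is a $2b$-band-limited map $F':\X\to\R^n$ with $\|F'-F\|\le\delta$ such that for all $\varphi\in\Phi$ and all $0<\eps\le\delta$
\[ S(F',\varphi,\eps)\le S(F,\varphi,\delta)+(\mdim(\varphi)+\zeta)\log\frac\delta\eps+C(n,b). \]
\end{proposition}

The proof occupies the next two subsections.

\subsection{Construction of $F'$}

Set
\[ A=\|F\|+1,\qquad\gamma=\frac{\delta}{2K^2},\qquad c_0=3+2\max_{\varphi\in\Phi}\left(|\mdim(\varphi)|+\|\varphi\|\right), \]
and choose $0<\eta\le1/2$ with $(c_0+1)\eta\le\zeta$.
Let $g_N$ be the map \eqref{eq: samples}. For $v=(v_p)_p\in\R^{I_N}$, where $v_p\in\R^n$, we define
\[ E_v(t)=\gamma\,4^{-k}\sum_{p\in\Gamma_b\cap[0,N)^k}\kappa(b(t-p))\,v_p . \]
By \eqref{eq: K} we have $\|E_v\|\le\gamma K\|v\|$.
By \eqref{eq: sampling} and the decay of $\kappa$, there is an integer $\ell\ge2$, independent of $N$ and $x$, such that
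\begin{equation}\label{eq: tail}
 \|E_{g_N(x)}(t)-F(T^tx)\|\le\gamma K\quad\text{for }t\in[\ell-1,N-\ell+1]^k.
\end{equation}
For $N>2\ell$ let $\beta(t)=(1-\mathrm{dist}(t,[\ell,N-\ell]^k))_+$. It is supported in the cube appearing in \eqref{eq: tail}.

Below, adding $A$ to a vector means adding it to each coordinate.
Differentiating the series, we find $\Lambda_0\ge1$ depending only on $k,b,A$ such that the functions
\[ t\mapsto F(T^tx)\quad(x\in\X),\qquad t\mapsto\beta(t)(E_v(t)+A)\quad(\gamma\|v\|\le A) \]
are bounded by $\Lambda_0$ and are $\Lambda_0$-Lipschitz. Set $\Lambda=8K(1+\sqrt k)\Lambda_0$.

By Lemma \ref{lem: simultaneous} we can choose $N>2\ell$ and $h$ satisfying \eqref{eq: h}, with $N$ so large that $(N/(N-2\ell))^k<1+\eta$ and
\begin{equation}\label{eq: N large}
 \frac2{N^k}\log\left(4eN^k(\Lambda/\eps)^{k+1}\right)\le1+\eta\log\frac\delta\eps\quad\text{for all }0<\eps\le\delta .
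\end{equation}
(It suffices that this holds for $\eps=\delta$ and that $2(k+1)\le\eta N^k$.)
Let $\lambda$ be given by Lemma \ref{lem: cubes}.

Since $\|h-g_N\|\le1$, we have $\gamma\|h\|\le A$, and \eqref{eq: tail} gives
\begin{equation}\label{eq: block}
 \|E_{h(y)}(t)-F(T^ty)\|\le2\gamma K=\delta/K\quad\text{whenever }\beta(t)>0 .
\end{equation}
In particular all coordinates of $G_y(t):=\beta(t)(E_{h(y)}(t)+A)$ are nonnegative.
Taking the maximum in each coordinate separately, we define
\[ H(x)=\max_{a\in\R^k}\lambda(T^ax)\,G_{T^ax}(-a)-A,\qquad F'=\kappa_b*H. \]
The map $H$ is continuous by Lemma \ref{lem: cubes} (3), so $F'$ is $2b$-band-limited. Along an orbit,
\begin{equation}\label{eq: H}
 H(T^tx)=\max_{a\in\R^k}\lambda(T^ax)\,G_{T^ax}(t-a)-A .
\end{equation}

By \eqref{eq: block}, every term of the maximum defining $H(x)$ is at most $F(x)+A+\delta/K$.
By Lemma \ref{lem: cubes} (1) there is a term with $\lambda(T^ax)=\beta(-a)=1$, and it is at least $F(x)+A-\delta/K$.
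Thus $\|H-F\|\le\delta/K$, and in particular $\|H\|\le A$. Since $\kappa_b*F=F$, we get
\[ \|F'-F\|=\|\kappa_b*(H-F)\|\le\delta. \]

\subsection{Covering numbers of $F'$}

Fix $\varphi\in\Phi$ and $0<\eps\le\delta$, and write $m=\mdim(\varphi)$. Choose $r_2>0$ with
\begin{equation}\label{eq: r2}
 2A\int_{|s|>r_2}|\kappa_b(s)|\,ds\le\eps/4 .
\end{equation}
In what follows $L$ is sufficiently large in terms of all the previous choices. Set
\[ Q=[-r_2-N,\,L+r_2+N]^k,\qquad \mathcal A(x)=\{a\mid\lambda(T^ax)>0,\ a+Q_N\subset Q\}. \]
For $t\in[-r_2,L+r_2]^k$, the terms of \eqref{eq: H} with $a\notin\mathcal A(x)$ are zero.
By Lemma \ref{lem: cubes} (1), the cubes $a+Q_N$ with $a\in\mathcal A(x)$ cover $Q_L$.
Applying Lemma \ref{lem: cubes} (2) to a translate of $x$, we therefore have
\begin{equation}\label{eq: volume}
 L^k\le N^k|\mathcal A(x)|\le(1+2\eta)L^k\le2L^k .
\end{equation}
Let $D(x)=\sum_{a\in\mathcal A(x)}\dim\sigma(h(T^ax))$.

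\begin{claim}\label{claim: dimension}
$D(x)+\varphi_L(x)\le(m+c_0\eta)L^k$ for every $x$.
\end{claim}

\begin{proof}
The function $\sum_{a\in\mathcal A(x)}1_{a+Q_N}-1_{Q_L}$ is nonnegative and has integral at most $2\eta L^k$. Hence
\[ \varphi_L(x)\le\sum_{a\in\mathcal A(x)}\varphi_N(T^ax)+2\eta\|\varphi\|L^k. \]
By \eqref{eq: h} and \eqref{eq: volume},
\begin{align*}
 D(x)+\varphi_L(x)&\le(m+\eta)N^k|\mathcal A(x)|+2\eta\|\varphi\|L^k\\
 &\le(m+\eta)L^k+2\eta(|m|+1+\|\varphi\|)L^k. \qedhere
\end{align*}
\end{proof}

Let $\{U_i\}$ be a finite open cover of $\X$ by sets of $d^F_Q$-diameter less than $\delta$, and choose $x_i\in U_i$. Set
\[ \tau=\eps/\Lambda,\qquad u=\lceil4\delta/\eps\rceil\le5\delta/\eps . \]
For $a\in\R^k$ let $\bar a\in\tau\Z^k$ be obtained by rounding each coordinate down.
The \textit{label} of $a\in\mathcal A(x)$ is the pair $(\bar a,\lfloor\lambda(T^ax)/\tau\rfloor)$.
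Fix a total order on labels, and list $\mathcal A(x)$ as $a_1,a_2,\dots$ with nondecreasing labels.
We assign to each $x\in\X$ a \textit{code} with four entries:
\begin{enumerate}
 \item[(a)] an index $i$ with $x\in U_i$;
 \item[(b)] the sequence of labels of $a_1,a_2,\dots$;
 \item[(c)] the sequence of faces $\sigma(h(T^{a_j}x))$;
 \item[(d)] for each $j$, a subcube containing $h(T^{a_j}x)$ in the subdivision of this face into cubes of side $1/u$.
\end{enumerate}

\begin{claim}\label{claim: diameter}
If $x$ and $y$ have the same code, then $d^{F'}_L(x,y)\le\eps/2$.
\end{claim}

\begin{proof}
Let $a\in\mathcal A(x)$ and $a'\in\mathcal A(y)$ have the same position in the two lists.
Then $|a-a'|\le\sqrt k\tau$, the two weights differ by at most $\tau$, and $\|h(T^ax)-h(T^{a'}y)\|\le1/u$. So for every $t$
\[ \left\|\lambda(T^ax)G_{T^ax}(t-a)-\lambda(T^{a'}y)G_{T^{a'}y}(t-a')\right\|
   \le(1+\sqrt k)\Lambda_0\tau+\frac{\gamma K}u\le\frac{\eps}{4K}. \]
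Taking maxima in \eqref{eq: H}, we get $\|H(T^tx)-H(T^ty)\|\le\eps/(4K)$ for $t\in[-r_2,L+r_2]^k$.
Convolve with $\kappa_b$ and use \eqref{eq: K} and \eqref{eq: r2}.
\end{proof}

Write $n_0=n(4b)^k$. By \eqref{eq: volume}, the vectors $h(T^ax)$, $a\in\mathcal A(x)$, have at most $2n_0L^k$ coordinates in total.

\begin{claim}\label{claim: count}
Given (a), the number of possibilities for (b) and (c) is at most
\[ e^{L^k}(\delta/\eps)^{\eta L^k}\,(23K^2)^{2n_0L^k}. \]
\end{claim}

\begin{proof}
For large $L$, the number $Z$ of possible labels is at most $3L^k\tau^{-k-1}$.
Entry (b) is determined by a multiset of at most $J=\lfloor2(L/N)^k\rfloor$ labels, and $J\ge(L/N)^k$.
By \eqref{eq: N large}, the number of these multisets is
\[ \binom{Z+J}{J}\le\left(e\left(1+\frac ZJ\right)\right)^J\le\left(4eN^k\tau^{-k-1}\right)^{2(L/N)^k}\le e^{L^k}(\delta/\eps)^{\eta L^k}. \]

Now fix (a) and (b). Let $a\in\mathcal A(x)$ and $p\in\Gamma_b\cap[0,N)^k$. Since $a+p\in Q$ and $x,x_i\in U_i$,
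\[ \|F(T^{a+p}x)-F(T^{\bar a+p}x_i)\|\le\delta+\Lambda_0\sqrt k\tau\le2\delta . \]
Hence
\[ \|h(T^ax)-g_N(T^{\bar a}x_i)\|\le1+2\delta/\gamma=1+4K^2. \]
The vector $g_N(T^{\bar a}x_i)$ is determined by (a) and (b).
So each coordinate of $h(T^ax)$ lies in a known interval of length $2+8K^2$.
Such an interval meets at most $7+16K^2\le23K^2$ of the sets $\{z\}$ and $(z,z+1)$, $z\in\Z$.
Choosing one of these sets for each coordinate determines (c).
\end{proof}

Entry (c) determines the number $D=D(x)\le2n_0L^k$.
Given (a), (b) and (c), the number of possibilities for (d) is at most
\begin{equation}\label{eq: subcubes}
 u^D\le5^{2n_0L^k}(\delta/\eps)^D .
\end{equation}
Let $V\neq\emptyset$ be the set of points with a given code.
It is contained in $U_i$, and $\sup_V\varphi_L\le(m+c_0\eta)L^k-D$ by Claim \ref{claim: dimension}.
Writing $1/\eps=(1/\delta)(\delta/\eps)$, where both factors are at least $1$, we get
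\begin{equation}\label{eq: weight}
 (1/\eps)^{\sup_V\varphi_L}\le(1/\delta)^{\sup_{U_i}\varphi_L}\,(\delta/\eps)^{(m+c_0\eta)L^k-D}.
\end{equation}
The number $D$ cancels in the product of \eqref{eq: subcubes} and \eqref{eq: weight}.
The sets $V$ cover $\X$, so Claims \ref{claim: diameter} and \ref{claim: count} give
\[ \#(d^{F'}_L,\varphi_L,\eps)\le e^{C(n,b)L^k}\,(\delta/\eps)^{(m+\zeta)L^k}\sum_i(1/\delta)^{\sup_{U_i}\varphi_L}. \]
The cube $Q$ is a translate of $Q_{L'}$ with $L'=L+2r_2+2N$, and $\|\varphi_Q-\varphi_L\|=O(L^{k-1})$.
So the infimum of the last sum over the covers $\{U_i\}$ is at most $e^{O(L^{k-1})}\#(d^F_{L'},\varphi_{L'},\delta)$.
Take logarithms, divide by $L^k$ and let $L\to\infty$. This proves Proposition \ref{prop: approx}. \qed

\section{Proofs of Theorems \ref{thm: main}, \ref{thm: quantitative} and \ref{thm: discrete}}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: quantitative}}

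There is nothing to prove if $\mdim(0)=\infty$.
By Lemmas \ref{lem: sections} and \ref{lem: nonfree} we can also assume Condition \ref{cond: marker}. We write
\[ \mathcal E(F,\varphi,\eps)=S(F,\varphi,\eps)-\mdim(\varphi)\,|\log\eps| . \]

The space $C(\X)$ is separable and band-limited functions are dense in it.
So there are band-limited functions $f_1,f_2,\dots:\X\to[-1,1]$ such that any two distinct points $x,y$ satisfy $|f_n(x)-f_n(y)|\ge1$ for some $n$.
Choose integers $b_n$ with $b_{n+1}\ge2b_n$ such that $f_n$ is $b_n$-band-limited, and set
\[ C_n=C(n,b_n)+S(f_n,0,1/5)+1. \]
These constants are fixed before the scales.
Now choose $0<\delta_n<1/25$ such that $\delta_{n+1}\le\delta_n/12$ and
\begin{equation}\label{eq: scales}
 \omega(\eps)\ge n+C_1+\dots+C_n\quad\text{for all }\eps\le25\delta_n .
\end{equation}

We regard $\R^n$ as the subspace of $\ell^\infty$ spanned by the first $n$ coordinates.
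Starting from $F_0=0$, we define $2b_n$-band-limited maps $F_n:\X\to\R^n$ inductively.
The map $\tilde F_n=(F_{n-1},5\delta_nf_n)$ is $b_n$-band-limited.
Let $F_n$ be obtained from it by Proposition \ref{prop: approx} with
\[ \delta=\delta_n,\qquad\zeta=1/\log(\delta_n/\delta_{n+1}),\qquad\Phi=\{\varphi_1,\dots,\varphi_n\}. \]
Then $\|F_n-F_{n-1}\|\le6\delta_n$. So $F_n$ converges uniformly to a continuous map $F:\X\to\ell^\infty$ with
\begin{equation}\label{eq: limit}
 \|F-F_n\|\le12\delta_{n+1}\le\delta_n .
\end{equation}
In particular $\|F-\tilde F_n\|\le2\delta_n$.
If $|f_n(x)-f_n(y)|\ge1$, then $\|F(x)-F(y)\|\ge5\delta_n-4\delta_n>0$.
Hence $F$ is injective, and $d=d^F$ is a compatible metric.

Fix $j$ and let $n\ge j$. By Lemma \ref{lem: basic} (2),
\[ S(\tilde F_n,\varphi_j,\delta_n)\le S(F_{n-1},\varphi_j,\delta_n)+S(f_n,0,1/5). \]
So Proposition \ref{prop: approx} and the choice of $\zeta$ give
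\[ \mathcal E(F_n,\varphi_j,\eps)\le\mathcal E(F_{n-1},\varphi_j,\delta_n)+C_n\qquad(\delta_{n+1}\le\eps\le\delta_n). \]
By induction on $n$, in the same range of $\eps$,
\[ \mathcal E(F_n,\varphi_j,\eps)\le\mathcal E(F_{j-1},\varphi_j,\delta_j)+C_j+\dots+C_n . \]
In this range $d\le d^{F_n}+24\eps$ by \eqref{eq: limit}. Hence Lemma \ref{lem: basic} (3) gives
\[ \mathcal E(F,\varphi_j,25\eps)\le\mathcal E(F_n,\varphi_j,\eps)+(\|\varphi_j\|+|\mdim(\varphi_j)|)\log25 . \]
Therefore there is a finite constant $c_j$, independent of $n$, such that
\[ \mathcal E(F,\varphi_j,\eps)\le c_j+C_1+\dots+C_n\qquad(25\delta_{n+1}\le\eps\le25\delta_n). \]
For $n\ge\max(j,c_j)$ the right-hand side is at most $\omega(\eps)$ by \eqref{eq: scales}. This proves \eqref{eq: quantitative}. \qed

\subsection{Proof of Theorem \ref{thm: main}}

By Theorem \ref{thm: known} and Lemma \ref{lem: rate}, for every metric $d$ all the quantities in Theorem \ref{thm: main} lie between $\mdim(\varphi)$ and $\overline{\mdim}_{\mathrm M}(d,\varphi)$.
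So it is enough to find $d$ with
\begin{equation}\label{eq: goal}
 \overline{\mdim}_{\mathrm M}(d,\varphi)\le\mdim(\varphi)\quad\text{for all }\varphi .
\end{equation}
Apply Theorem \ref{thm: quantitative} with $\omega(\eps)=\sqrt{|\log\eps|}$ and a dense sequence $(\varphi_j)$ in $C(\X)$.
Then \eqref{eq: goal} holds for each $\varphi_j$. For general $\varphi$, Lemma \ref{lem: basic} (1) gives
\[ \overline{\mdim}_{\mathrm M}(d,\varphi)\le\mdim(\varphi_j)+\|\varphi-\varphi_j\|\le\mdim(\varphi)+2\|\varphi-\varphi_j\|, \]
and \eqref{eq: goal} follows by density. \qed

\subsection{Proof of Theorem \ref{thm: discrete}}

We run the same argument with the times $t,a,c$ restricted to $\Z^k$. Only the following simplifications are needed.

In Lemma \ref{lem: cubes}, let $U$ be an open marker set for $M$.
Take a continuous $w:\X\to[0,1]$ supported in $U$ and equal to $1$ on a compact set, finitely many translates of which cover $\X$. Put $\Sigma=\mathrm{supp}\,w$.
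Claim \ref{claim: continuity} holds with $c_n=c$.
The sets $W_c$ are now subsets of $\Z^k$, and the volume estimate for $W_c+rB\subset\R^k$ is unchanged.

No band limitation is needed.
In Lemma \ref{lem: simultaneous} and Section \ref{sec: approx}, replace $\Gamma_b$ by $\Z^k$, and set $E_v(t)=\gamma v_t$ on $Q_N$ and $E_v=0$ elsewhere.
Take $K=1$, $\ell=2$, $\Lambda_0=4A$, $r_2=0$, $\bar a=a$ and $F'=H$.
This proves Proposition \ref{prop: approx} for every continuous $F:\X\to\R^n$, with the constant $1+2n\log115$.
The proofs of \eqref{eq: quantitative} and \eqref{eq: goal} above then apply with continuous functions $f_n$. \qed

\section{Proof of Proposition \ref{prop: sharp}}\label{sec: sharp}

Let $\mathcal C$ be the Cantor set and $\mathcal O$ a free minimal $\Z^k$-odometer.
Let $\X$ be the suspension flow of the $\Z^k$-action on $\mathcal C^{\Z^k}\times\mathcal O$, where the first factor is the shift.
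It is an extension of the suspension of $\mathcal O$, which is free and minimal. So it satisfies Condition \ref{cond: marker} by Lemma \ref{lem: sections}.
The space $\X$ is locally the product of a Cantor set and $\R^k$, so it has covering dimension $k$.
Hence $\Widim_\eps(\rho_L,0)\le k$ for all $\eps$ and $L$, and $\mdim(0)=0$.

Let $d$ be any metric, and take distinct points $z_1,\dots,z_r\in\mathcal C$.
Inside the cross-section $\mathcal C^{\Z^k}\times\mathcal O\subset\X$, the $r$ sets $\{(y,o)\mid y_0=z_i\}$ are compact and disjoint. Let $\eps_r>0$ be their least mutual distance.
For an integer $L$, choosing $y_u\in\{z_1,\dots,z_r\}$ freely for $u\in\{0,\dots,L-1\}^k$ gives $r^{L^k}$ points at mutual $d_L$-distance at least $\eps_r$.
So $S(d,0,\eps)\ge\log r$ for $\eps\le\eps_r$, and $r$ is arbitrary. \qed

\appendix

\section{Elementary lemmas on minimal flows}

The first lemma is the classical construction of a local cross-section.

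\begin{lemma}\label{lem: sections}
Every extension of a free minimal flow satisfies Condition \ref{cond: marker}.
\end{lemma}

\begin{proof}
The condition passes to extensions by taking the preimage of $\Sigma$. So let $(\X,T)$ be free and minimal, and fix $p\in\X$ and $M\ge1$.
By Tietze's theorem there is a continuous $g:\X\to\R^k$ with $g(T^tp)=t$ for $|t|\le2$.
Let $\chi$ be a smooth even probability density supported in $B$, and set
\[ f(x)=\int\chi(s)g(T^sx)\,ds,\qquad f_x(t)=f(T^tx)=\int\chi(s-t)g(T^sx)\,ds. \]
The map $x\mapsto f_x$ is continuous into $C^1(B,\R^k)$, and $f_p(t)=t$ on $B$.

Choose a closed neighborhood $V$ of $p$ such that $V\cap T^tV=\emptyset$ for $1\le|t|\le M$.
Shrinking it, we can assume that for $x\in V$ we have $|f(x)|\le1/2$ and the map $t\mapsto t-f_x(t)$ is $\frac12$-Lipschitz on $B$.
This map is then a contraction of $B$ into itself.
So $f_x$ has a unique zero $\tau(x)\in B$, and $|\tau(x)|\le2|f(x)|$.

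Set $\Sigma=\{x\in V\mid f(x)=0\}$.
If $x,T^tx\in\Sigma$ and $|t|\le M$, then $t\in B$, and both $0$ and $t$ are zeros of $f_x$. Hence $t=0$.
If $x$ is close to $p$, then $\tau(x)$ is small and $T^{\tau(x)}x\in\Sigma$.
So $T^B\Sigma$ is a neighborhood of $p$, and every orbit meets its interior by minimality.
\end{proof}

\begin{lemma}\label{lem: nonfree}
If $(\X,T)$ is minimal and not free, then $S(d,\varphi,\eps)\le\mdim(\varphi)\,|\log\eps|$ for every metric $d$, every potential $\varphi$ and $0<\eps<1$.
\end{lemma}

\begin{proof}
Some $v\ne0$ fixes a point. The fixed point set of $T^v$ is closed and invariant, so $T^v$ is the identity.
Modulo $\Z v$, the cube $Q_L$ is covered by $O(L^{k-1})$ unit cubes. Hence $\log\#(d_L,0,\eps)=O(L^{k-1})$, and
\[ S(d,\varphi,\eps)\le|\log\eps|\,\limsup_{L\to\infty}\frac{\max\varphi_L}{L^k}\le|\log\eps|\,\mdim(\varphi), \]
because $\Widim_\eps(\rho_L,\varphi_L)\ge\max\varphi_L$.
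\end{proof}

\end{document}
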